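\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Head shock, cylindrical and spherical KdV-Burgers]{On the head shock of periodic boundary solutions for cylindrical and spherical KdV-Burgers equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A medium governed by the cylindrical or spherical KdV-Burgers equation is driven by a periodic boundary signal of arbitrary amplitude and frequency. For zero or sufficiently weak dispersion of either sign we prove that the solution converges, uniformly in space and at a power rate, to a periodic boundary layer plus a homothetic profile cut off by a travelling shock at $x=Vt+x_0$. Neither $V$ nor $x_0$ depends on the initial data. For the Burgers equation the velocity, so far measured numerically, is found exactly from a principal eigenvalue problem, which also decides whether the wave appears. For a harmonic signal this problem reduces to a continued fraction, and the velocity turns out to depend on the frequency.

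\vspace{1mm}
\noindent\textbf{Keywords:} KdV-Burgers equation, cylindrical and spherical waves, periodic boundary conditions, head shock, principal eigenvalue.

\noindent\textbf{MSC[2020]:} 35Q53, 35B40, 35B10.
\end{abstract}

\maketitle

\section{Introduction}

Travelling waves of the flat KdV-Burgers equation are classical \cite{BS}, and their stability is still an active subject \cite{CEKS}. Less is known about the diverging waves which a vibrating source sends into a medium. They obey
\begin{equation}\label{eq}
u_t+\frac nt\,u=-2uu_x+\nu u_{xx}+\delta u_{xxx},\qquad \nu>0,
\end{equation}
with $n=1/2$ in the cylindrical and $n=1$ in the spherical case. We allow any $n>0$. The flat equation corresponds to $n=0$ and the Burgers equation to $\delta=0$.

We study \eqref{eq} for $x>0$, $t>t_0$ under the conditions
\begin{equation}\label{bc}
u(x,t_0)=u_0(x),\qquad u(0,t)=g(t),\qquad u_{xx}(0,t)=0\ \text{ if }\delta>0.
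\end{equation}
The signal $g$ is smooth and has period $2\pi/\omega$. Either $t_0=0$, $u_0=0$ and $g(0)=0$ (start from rest), or $t_0>0$ and $u_0\in H^1$ has compact support and $u_0(0)=g(t_0)$. The half-line problem takes one boundary condition for $\delta\le0$ and two for $\delta>0$; see Section~\ref{s:kdv}.

Samokhin \cite{S1,S2} observed numerically that the oscillations give way to a homothetic curve $y(x/t)$ which ends in a head shock of constant velocity $V$. He derived the curve formally and expressed $V$ through $M=y(0)$. The value $M$ itself was left to measurement: $M\approx0.467A$ for $g=A\sin t$. In \cite{S3}, for constant $g$, the curve is joined to a flat travelling wave with a fitted shift. These papers contain no error estimate.

The closest rigorous results concern the flat dispersionless case. Fokas and Stuart \cite{FS} reduced the periodic Burgers problem on the half-line to the heat equation with a periodic Robin condition. Fontes and Verdier \cite{FV} related the periodic problem on an interval to an eigenvalue problem. Yuan \cite{Y} proved the stability of a viscous shock combined with a periodic boundary wave, for small oscillations about an inflow state and small perturbations of a shock already far from the boundary. That theorem does not cover $g=A\sin\omega t$, where the shock has to be created by the signal.

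Let $\T=\R/(2\pi/\omega)\mathbb Z$ and let $\av{\cdot}$ be the mean over $\T$. For $m\ge0$ let $\Lambda_m$ be the operator which multiplies $e^{ik\omega t}$ by
\[
\lambda_k(m)=\sqrt{m^2+ik\omega\nu},\qquad \re\lambda_k\ge0,
\]
and let $\mu(m)$ be the principal eigenvalue of $g-\Lambda_m$. We shall see that $\mu$ is strictly decreasing, and that $\mu(0)>0$ whenever $\av g\ge0$, $g\not\equiv0$. If $\mu(0)>0$, then $\mu$ has a unique zero $M_0>0$.

\begin{theorem}\label{main}
Let $\mu(0)>0$. There is $\delta_0=\delta_0(n,\nu,g,t_0,u_0)>0$ such that for $|\delta|<\delta_0$ the problem \eqref{eq}, \eqref{bc} has a unique global solution, and for large $t$
\begin{equation}\label{asym}
\sup_{x\ge0}\Big|u(x,t)-\Big[P(x,t)-M+y\Big(\frac xt\Big)\,\sigma\big(V(Vt+x_0-x)\big)\Big]\Big|\le C\,r(t).
\end{equation}
Here $P$ is a time-periodic solution of the flat equation with $P(0,t)=g(t)$, which tends exponentially to a constant $M>0$ as $x\to\infty$;
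\begin{equation}\label{V}
V=M\Big(\frac{1+n}2\Big)^{n/(1-n)}\qquad (V=M/\sqrt e\ \text{ for } n=1);
\end{equation}
$\sigma$ is the flat shock profile \eqref{tw}; $y$ is given by \eqref{y} on $[0,V]$ and continued by the constant $V$; and $x_0$ is given by \eqref{x0}. None of these depends on $t_0$ or $u_0$.
\begin{enumerate}
\item If $\delta=0$, then $M=M_0$, and $r(t)$ equals $t^{-n}$, $t^{-1}\ln t$, $t^{-1}$ for $n<1$, $n=1$, $n>1$ respectively.
\item If $\delta\ne0$, then $M=M_0+O(\delta)$, and $r(t)=t^{-\theta}$ with any $\theta<\min(n,1/2)$.
\end{enumerate}
If $\delta=0$ and $\mu(0)\le0$, then $\int_x^\infty u\,dx$ is bounded above uniformly in $x,t$, whereas for $\mu(0)>0$ the total mass grows like $M^2t/(n+1)$.
\end{theorem}

For $\delta=0$ the cut-off factor in \eqref{asym} is $\frac12\big[1-\tanh\frac{V(x-Vt-x_0)}{2\nu}\big]$. The factor proposed in \cite{S1} (where $\nu=\varepsilon^2$) is twice as steep and has no shift, so its error at the front does not tend to zero.

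Below $\int$ is taken over $x>0$ unless limits are shown. We write $\|f\|_\gamma=\|e^{\gamma x}f\|_{L^2}$ and $\|f\|=\|f\|_0$; the corresponding weighted spaces are $L^2_\gamma$ and $H^j_\gamma$. The letters $C$ and $\kappa$ denote large and small positive constants, independent of small $\delta$. A smooth function $0\le\chi\le1$, equal to $1$ near $x=0$ and to $0$ for $x\ge1$, is fixed throughout.

\section{Flat case: travelling waves and periodic layers}

\subsection{Travelling waves}
The function $V\sigma(V(Vt-x))$ is a flat shock of height and velocity $V$ if
\begin{equation}\label{tw}
\nu\sigma'-\delta V\sigma''=\sigma(1-\sigma),\qquad \sigma(-\infty)=0,\quad\sigma(+\infty)=1.
\end{equation}
Put $F(s)=\int_{-\infty}^s\sigma$, and fix the translation by requiring $F(s)-s\to0$ as $s\to+\infty$. For $\delta=0$ we have $\sigma=\frac12(1+\tanh\frac s{2\nu})$. We need a version of the monotone wave of \cite{BS} with bounds uniform in $\delta$.

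\begin{lemma}\label{l:tw}
For small $d=\delta V$, problem \eqref{tw} has a solution with
\[
\sigma'=(\nu^{-1}+O(d))\,\sigma(1-\sigma),\qquad |\sigma''|+|d\sigma'''|\le C\sigma(1-\sigma).
\]
\end{lemma}

\begin{proof}
Setting $\sigma'=a\sigma(1-\sigma)$ gives $d\,a'=\nu a-1-d(1-2\sigma)a^2$. For $|d|\le\nu^2/8$ the strip $0<\sigma<1$, $|\nu a-1|\le4|d|/\nu^2$ is invariant, forwards if $d<0$ and backwards if $d>0$. Take trajectories starting in the strip with $\sigma\to0$ in the first case and $\sigma\to1$ in the second. A limit of them is a complete trajectory in the strip. On it $|a'|\le C$, which bounds $\sigma''$. Differentiating \eqref{tw} bounds $d\sigma'''$.
\end{proof}

Thus $\sigma$ has exponential tails uniformly in $\delta$, and $F,\sigma,\sigma'$ converge to their Burgers counterparts as $\delta\to0$.

\subsection{Burgers}
Put $j_m(s)=\sqrt{\nu/4\pi}\,s^{-3/2}e^{-m^2s/\nu}$ for $s>0$. One checks on the functions $e^{ik\omega t}$ that
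\begin{equation}\label{Lam}
\Lambda_m\psi(t)=m\psi(t)+\int_0^\infty\big(\psi(t)-\psi(t-s)\big)j_m(s)\,ds,
\end{equation}
and that $e^{-\tau\Lambda_m}$ is the convolution with the positive kernel $\tau e^{-\nu\tau^2/4s}j_m(s)$, of mass $e^{-\tau m}$. So for $K>0$ the operator $(K+\Lambda_m)^{-1}$ is the convolution with a positive integrable kernel. A Neumann series in $g-\min g$ shows that, for large $K$, the operator $(K+\Lambda_m-g)^{-1}$ is compact and strongly positive on $C(\T)$.

By the Krein--Rutman theorem \cite{KR}, the largest real eigenvalue $\mu(m)$ of $g-\Lambda_m$ is simple and has a positive eigenfunction $\psi_m$. The adjoint operator has a positive eigenfunction $\psi_m^*$ with the same eigenvalue. Both are smooth, since $\Lambda_m$ is elliptic of order $1/2$.

\begin{lemma}\label{l:mu}
The function $\mu$ is continuous and strictly decreasing, and $\av g-m\le\mu(m)\le\max g-m$. The first inequality is strict unless $g$ is constant.
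\end{lemma}

\begin{proof}
For $m'<m$ the difference $\Lambda_m-\Lambda_{m'}$ is the convolution with $j_{m'}-j_m>0$, of mass $m-m'$. It is a bounded perturbation, so the simple eigenvalue is continuous. Also
\[
(\mu(m')-\mu(m))\av{\psi_{m'}^*\psi_m}=\av{\psi_{m'}^*(\Lambda_m-\Lambda_{m'})\psi_m}>0 .
\]
The upper bound follows from \eqref{Lam} at a maximum point of $\psi_m$. For the lower bound, divide the eigenvalue equation by $\psi_m$ and average. By Jensen's inequality $\av{\psi_m(\cdot-s)/\psi_m}\ge1$, with equality for all $s$ only if $\psi_m$, and hence $g$, is constant.
\end{proof}

The positive function $\phi_m=e^{m^2t/\nu}e^{-x\Lambda_m/\nu}\psi_m$ satisfies
\begin{equation}\label{phi}
\phi_t=\nu\phi_{xx},\qquad -\nu\phi_x=(g-\mu(m))\phi\quad\text{at }x=0.
\end{equation}
Let $\mu(0)>0$, and write $\phi=\phi_{M_0}$, $\lambda_k=\lambda_k(M_0)$. Denote the Fourier coefficients of $\psi_{M_0}$ by $\hat\psi_k$. The Cole--Hopf transformation, used as in \cite{FS,FV}, gives the periodic layer
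\begin{equation}\label{P0}
P^0=-\nu\frac{\phi_x}\phi=M_0-\nu\,\partial_x\ln\sum_k\hat\psi_k\,e^{ik\omega t-(\lambda_k-M_0)x/\nu}.
\end{equation}
It solves the flat Burgers equation, and $P^0(0,t)=g$. The difference $P^0-M_0$ and its derivatives are $O(e^{-\gamma_*x})$, where $\gamma_*=(\re\lambda_1-M_0)/\nu>0$.

Similarly $\phi^*=e^{-M_0^2t/\nu}e^{-x\Lambda^*_{M_0}/\nu}\psi^*_{M_0}$ solves the backward heat equation with the same Robin condition. The periodic weight $\rho=\phi\phi^*$ therefore satisfies
\begin{equation}\label{rho}
\rho_t+(2P^0\rho+\nu\rho_x)_x=0,\qquad (2P^0\rho+\nu\rho_x)|_{x=0}=0 .
\end{equation}
We normalize it by $\int\rho\,dx=1$. It lies between two positive multiples of $e^{-2\alpha x}$, where $\alpha=M_0/\nu$. Weights of this kind are standard in the relative entropy method \cite{MMP}.

\begin{lemma}\label{l:lin}
Let $0<\gamma<\gamma_*$ and $f\in H^1(\T;L^2_\gamma)$. The periodic problem
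\[
z_t+2(P^0z)_x-\nu z_{xx}=f,\qquad z(0,t)=0,
\]
has exactly one solution such that $z-b\in H^2(\T;L^2_\gamma)\cap H^1(\T;H^2_\gamma)$ for some $b\in\R$. It depends continuously on $f$, and
\begin{equation}\label{solv}
2M_0b=\av{\int\rho(x,t)\int_x^\infty f(x',t)\,dx'\,dx}.
\end{equation}
\end{lemma}

\begin{proof}
First replace $P^0$ by $M_0$. On the $k$-th harmonic the operator is $-\nu(\partial_x-r_+)(\partial_x-r_-)$ with $r_\pm=(M_0\pm\lambda_k)/\nu$. For $k\ne0$ invert the first factor from infinity and the second from $x=0$. Each inverse has norm $|\re r_\pm+\gamma|^{-1}\le C|k|^{-1/2}$ at most in $L^2_\gamma$, so $|k|\|z_k\|_\gamma+\|z_k\|_{H^2_\gamma}\le C\|f_k\|_\gamma$. For $k=0$ invert both factors from infinity and choose $b$ to meet the boundary condition.

Hence the constant coefficient operator is an isomorphism. The remaining term $2((P^0-M_0)z)_x$ is compact, so it suffices to prove uniqueness. The function $q=-bx+\int_x^\infty(z-b)$ satisfies
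\[
q_t+2P^0q_x-\nu q_{xx}=\int_x^\infty f-2M_0b,\qquad q_x(0,t)=0.
\]
Multiplying by $\rho$ and using \eqref{rho} gives \eqref{solv}. If $f=0$, then $b=0$ and $\frac d{dt}\int\rho q^2=-2\nu\int\rho q_x^2$. Periodicity forces $z=-q_x=0$.
\end{proof}

\subsection{KdV-Burgers}\label{s:kdv}
Let $\A_\delta=\nu\partial_x^2+\delta\partial_x^3$, with the conditions $v(0)=0$ and, if $\delta>0$, $v''(0)=0$. For fixed real $\gamma$, integration by parts gives
\begin{multline*}
-\int\A_\delta v\,(e^{2\gamma x}v')'=-\nu\|v''\|_\gamma^2+\frac\delta2v''(0)^2+2\gamma\delta v'(0)v''(0)\\
+O\big(|\delta|\,\|v''\|_\gamma^2+\|v'\|_\gamma\|v''\|_\gamma\big).
\end{multline*}
The two boundary terms vanish if $\delta\ge0$. If $\delta<0$, their sum is at most $2\gamma^2|\delta|v'(0)^2$. By the trace and interpolation inequalities, for small $\delta$ the solutions of $v_t=\A_\delta v+f$ satisfy
\begin{equation}\label{H1}
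\frac d{dt}\|v_x\|_\gamma^2+\kappa\|v\|_{H^2_\gamma}^2\le C\big(\|v\|_\gamma^2+\|f\|_\gamma^2\big).
\end{equation}
Since $|\int e^{2\gamma x}v\A_\delta v|\le C\|v\|_{H^1_\gamma}\|v\|_{H^2_\gamma}$, the same holds with $\|v\|_\gamma^2+\|v_x\|_\gamma^2$ under the time derivative.

For large $\lambda>0$ the polynomial $\delta r^3+\nu r^2-\lambda$ has one root with $\re r<-\gamma$ if $\delta\le0$ and two if $\delta>0$. Its other roots have $\re r>-\gamma$. This count matches the number of boundary conditions. The estimate above gives uniqueness for $(\lambda-\A_\delta)v=f$, and hence solvability. By the Lumer--Phillips theorem, $\A_\delta$ generates a semigroup on $\mathcal H_\gamma=\{v\in H^1_\gamma:v(0)=0\}$.

Solutions are understood in this semigroup sense, after subtracting $g\chi$. By density, \eqref{H1} holds for all $f\in L^2_tL^2_\gamma$. An additional term $nv/t$ inserts the factor $(s/t)^n$ into Duhamel's formula and only improves the estimate.

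\begin{lemma}\label{l:ivbp}
Let $\gamma>0$ and let $\delta$ be small. Problem \eqref{eq}, \eqref{bc} has a unique local solution $u^\delta\in C_tH^1_\gamma\cap L^2_tH^2_\gamma$, which continues as long as it stays bounded. The solution $u^0$ is global and bounded. For each $T$, the solution $u^\delta$ exists on $[t_0,T]$ for all sufficiently small $\delta$, and $u^\delta\to u^0$ in $L^2(t_0,T;H^1_\gamma)$.
\end{lemma}

\begin{proof}
The map $u\mapsto uu_x$ is locally Lipschitz from $H^1_\gamma$ to $L^2_\gamma$, and $g/t$ is bounded. So \eqref{H1} and the contraction principle give the local solution. While $|u|\le N$, the estimate is linear and bounds $u$ in $C_tH^1_\gamma\cap L^2_tH^2_\gamma$ by a constant $C(N,T)$. For $\delta=0$ the maximum principle gives $|u^0|\le\max(\|g\|_\infty,\|u_0\|_\infty)$.

Take $N=\sup|u^0|+1$. The difference $d=u^\delta-u^0$ has zero initial and boundary values, and
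\[
d_t+\frac ntd-\nu d_{xx}=\big(\delta u^\delta_{xx}-(u^\delta+u^0)d\big)_x .
\]
While $|u^\delta|\le N$, the $L^2_\gamma$ energy estimate gives $d=O(\delta)$ in $C_tL^2_\gamma\cap L^2_tH^1_\gamma$. By interpolation $\|d\|_\infty=O(|\delta|^{1/2})$, so the bound $N$ is not reached.
\end{proof}

From now on we fix $0<\gamma<\min(\gamma_*/2,\,V_0/8\nu)$, where $V_0$ is \eqref{V} with $M=M_0$.

\begin{lemma}\label{l:layer}
For small $\delta$ there are constants $M,b$ and periodic solutions of
\begin{align}
P_t+(P^2)_x&=\nu P_{xx}+\delta P_{xxx},&P(0,t)&=g,\label{P}\\
Q_t+2(PQ)_x&=\nu Q_{xx}+\delta Q_{xxx}+nxP_x,&Q(0,t)&=0,\label{Q}
\end{align}
with $P_{xx}=Q_{xx}=0$ at $x=0$ if $\delta>0$. The functions $P-M$ and $Q-b$ are bounded in $H^1(\T;H^2_\gamma)$. The quantities $M$, $b$, $P-M$, $Q-b$ differ from their values at $\delta=0$ by $O(\delta)$, the last two in $H^1(\T;H^1_\gamma)$. At $\delta=0$ we have $P=P^0$, $M=M_0$.
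\end{lemma}

\begin{proof}
By \eqref{H1}, for a large fixed $K$ the periodic operator $\partial_t+K-\A_\delta$ has an inverse $\mathcal R_\delta:H^1(\T;L^2_\gamma)\to H^1(\T;H^2_\gamma)$, bounded uniformly in $\delta$. The difference $d=\mathcal R_\delta f-\mathcal R_0f$ solves
\[
d_t+Kd-\nu d_{xx}=\delta\,\partial_x(\mathcal R_\delta f)_{xx},\qquad d(0,t)=0.
\]
So the $L^2_\gamma$ energy estimate gives $\mathcal R_\delta-\mathcal R_0=O(\delta)$ as operators into $\mathcal Z=H^1(\T;\mathcal H_\gamma)$.

Write $P=g\chi+M(1-\chi)+\zeta$. Then \eqref{P} reads
\[
\mathcal G_\delta(\zeta,M):=\zeta-\mathcal R_\delta\big[K\zeta-(P^2)_x-(\partial_t-\nu\partial_x^2-\delta\partial_x^3)(P-\zeta)\big]=0 .
\]
This is a quadratic map $\mathcal Z\times\R\to\mathcal Z$, and $\mathcal G_\delta-\mathcal G_0=O(\delta)$ in $C^1$ on bounded sets.

The derivative of $\mathcal G_0$ at the point corresponding to $P^0$ is an isomorphism. Indeed, for a right-hand side $\zeta_0\in\mathcal Z$, subtracting $\zeta_0$ from the unknown leads to Lemma~\ref{l:lin} with $f=K\zeta_0-2(P^0\zeta_0)_x$. The contraction principle now gives a locally unique zero of $\mathcal G_\delta$ at distance $O(\delta)$.

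We apply this with the exponent $2\gamma$, so that $xP_x\in H^1(\T;L^2_\gamma)$. With $Q=b(1-\chi)+\zeta_1$, problem \eqref{Q} becomes $D\mathcal G_\delta(\zeta_1,b)=\mathcal R_\delta(nxP_x)$. This operator is $O(\delta)$-close to an isomorphism, which gives $Q$ and $b$.
\end{proof}

Put $p=\int_x^\infty(P-M)$ and $q=\int_x^\infty(Q-b)$. For $\delta=0$, formula \eqref{solv} gives
\begin{equation}\label{b}
b=\frac n{2M_0}\av{\int\rho\,(xp_x-p)\,dx}.
\end{equation}

\section{Typical examples}

\subsection{Burgers}
The mean value $M_0$ can be estimated for any signal. Let $g_+=\max(g,0)$.

\begin{proposition}\label{p:bounds}
If $\mu(0)>0$, then
\[
\av{g_+^2}-\tfrac32\big(\nu^2\av{g'^2}\big)^{1/3}\le M_0^2\le\av{g_+^2}.
\]
\end{proposition}

\begin{proof}
By \eqref{phi} and $\phi(0,t)^2\le2\|\phi\|\|\phi_x\|$,
\[
\tfrac12\tfrac d{dt}\|\phi\|^2=-\nu\|\phi_x\|^2+g\phi(0,t)^2\le g_+^2\|\phi\|^2/\nu .
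\]
The mean logarithmic growth rate of $\|\phi\|$ is $M_0^2/\nu$, so the upper bound follows.

For the lower bound we use a trial density, in the manner of \cite{DV}. The function $\Pi=\nu\ln\phi$ satisfies $\Pi_t=\Pi_x^2+\nu\Pi_{xx}$, and $\Pi-M_0^2t$ is periodic. For a periodic $a(t)>0$ put $\tilde\rho=(2a/\nu)e^{-2ax/\nu}$. Then $\tilde\rho_t=(x\tilde\rho\,a'/a)_x$, and
\begin{align*}
\frac d{dt}\int\tilde\rho\,\Pi&=2ag+\int\tilde\rho\,\Big[\Pi_x^2+\Big(2a-\frac{xa'}a\Big)\Pi_x\Big]\\
&\ge2ag-a^2+\frac{\nu a'}{2a}-\frac{\nu^2a'^2}{8a^4}.
\end{align*}
The left side has mean $M_0^2$. Define $a>0$ by $a(a-g)=\epsilon$. Then $2ag-a^2\ge g_+^2-2\epsilon$ and $|(1/a)'|\le|g'|/\epsilon$, whence
\[
M_0^2\ge\av{g_+^2}-2\epsilon-\nu^2\av{g'^2}/(8\epsilon^2).
\]
It remains to minimize the loss over $\epsilon>0$.
\end{proof}

\begin{proposition}\label{p:sin}
For $g=A\sin\omega t$, $A>0$, the value $M_0$ is the largest positive root of
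\begin{equation}\label{cf}
m=\re\cfrac{A^2/2}{\lambda_1(m)-\cfrac{A^2/4}{\lambda_2(m)-\cfrac{A^2/4}{\lambda_3(m)-\cdots}}}\ .
\end{equation}
The ratio $M_0/A$ depends only on $\tau=\nu\omega/A^2$, and
\[
\frac{M_0}A=\frac12-O(\tau^{2/3})\quad(\tau\to0),\qquad
\frac{M_0}A=\frac{1+O(1/\tau)}{2\sqrt{2\tau}}\quad(\tau\to\infty).
\]
\end{proposition}

\begin{proof}
Shift time so that $g=A\cos\omega t$. The equation $\Lambda_m\psi=g\psi$ becomes $\lambda_k\hat\psi_k=\frac A2(\hat\psi_{k-1}+\hat\psi_{k+1})$. For $k=0$ it reads $m\hat\psi_0=A\re\hat\psi_1$.

Since $|\lambda_k|\to\infty$, the decaying solution for $k\ge0$ is the minimal one. By Pincherle's theorem \cite{G}, its ratio $\hat\psi_1/\hat\psi_0$ is the continued fraction of the recurrence, so $M_0$ solves \eqref{cf}. Conversely, any positive root $m$ yields an eigenfunction with eigenvalue $0$. Then $\mu(m)\ge0$ and $m\le M_0$.

The scaling is evident from \eqref{cf}, and the first limit follows from Proposition~\ref{p:bounds}. For large $\tau$ we have $|\lambda_k|\ge A\sqrt\tau$ for $k\ge1$, and $M_0\le A/2$. The main denominator in \eqref{cf} is therefore $A\sqrt{i\tau}\,(1+O(1/\tau))$, which gives the second limit.
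\end{proof}

\subsection{KdV-Burgers}
The difference $z=P-P^0$ solves the equation of Lemma~\ref{l:lin} with $f=(\delta P_{xx}-z^2)_x$, and the derivation of \eqref{solv} still applies. By Lemma~\ref{l:layer}, $z=O(\delta)$ and $P_{xx}\to P^0_{xx}$ weakly. Hence
\[
M=M_0-\frac\delta{2M_0}\av{\int\rho\,P^0_{xx}\,dx}+o(\delta).
\]

\subsection{Overview}
Let $\delta=0$ and $g=A\sin\omega t$. The law $M\approx\mathrm{const}\cdot A$ and the independence of frequency stated in \cite{S1} hold only in the limit $\nu\omega/A^2\to0$, where the constant is $1/2$. A weak or fast signal gives instead $M\approx A^2/(2\sqrt{2\nu\omega})$. For the values $\nu=0.01$, $A=\omega=1$ used in \cite{S1}, Proposition~\ref{p:bounds} gives $0.44<M_0\le0.5$. Finally $\hat\psi_1\neq0$, so by \eqref{P0} the oscillations of the layer decay in $x$ at exactly the rate
\[
\gamma_*=\Big(\re\sqrt{M_0^2+i\omega\nu}-M_0\Big)\Big/\nu .
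\]

\section{Conservation law and homothetic solutions}

\subsection{Conservation law}
In terms of the mass $W=\int_x^\infty u$ lying to the right of $x$, equation \eqref{eq} becomes
\begin{equation}\label{N}
\N[W]:=W_t+\frac ntW-W_x^2-\nu W_{xx}-\delta W_{xxx}=0,\qquad W_x(0,t)=-g .
\end{equation}
Integrating \eqref{P} and \eqref{Q} in the same way gives
\begin{equation}\label{pq}
\begin{aligned}
p_t+2Mp_x-p_x^2-\nu p_{xx}-\delta p_{xxx}&=0,\\
q_t+2Pq_x-\nu q_{xx}-\delta q_{xxx}+np+(2b-nx)p_x&=0 .
\end{aligned}
\end{equation}

\subsection{Homothetic solutions}
Let $\xi=x/t$. The profile $y$ solves $(2y-\xi)y'+ny=0$, $y(0)=M$. Its inverse function is
\begin{equation}\label{y}
\xi(y)=\frac{2y}{1-n}\Big(1-\Big(\frac yM\Big)^{(1-n)/n}\Big)\qquad\Big(\xi(y)=2y\ln\frac My\ \text{ for } n=1\Big).
\end{equation}
For $n=1/2$ and $n=1$ these are the curves of \cite{S1}. The ratio $\xi(y)/y$ increases as $y$ decreases from $M$, and it equals $1$ at the value \eqref{V}. So $y(V)=V$, and $y$ is smooth and decreasing on an interval $[0,\xi_1]$ with $\xi_1>V$. Also $y'(0)=-n/2$.

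We need one more term. Put
\[
h_0=-\int_V^\xi y,\qquad h_1=yX,\qquad X(\xi)=\frac{2b}n+\frac\nu{2M}+\nu\int_{y(\xi)}^M\frac{d\eta}{\eta\,(2\eta-\xi(\eta))}.
\]
Differentiation shows that on $[0,\xi_1]$
\[
(1+n)h_0=y(y-\xi),\qquad nh_1+(2y-\xi)h_1'+\nu y'=0,\qquad h_1'(0)=-b.
\]
The first two identities cancel the terms of order $1$ and $1/t$ in $\N[S]$, where
\[
S(x,t)=th_0(x/t)+h_1(x/t).
\]
Thus $\N[S]$ and $\partial_x\N[S]$ are $O(t^{-2})$ for $\xi\le\xi_1$. The zero of $S$ lies at $x=Vt+x_0+O(1/t)$, with
\begin{equation}\label{x0}
x_0=X(V)=\frac{2b}n+\frac\nu{2M}+\nu\int_V^M\frac{d\eta}{\eta\,(2\eta-\xi(\eta))}.
\end{equation}
In the cylindrical case this is $x_0=4b+\frac\nu M\big(\frac13+\ln\frac32\big)$.

For the proofs we decrease $\xi_1$ if necessary and extend $y$ and $X$ smoothly beyond it, continuously in $M$ and $b$. We make both constant for large $\xi$, and keep $y$ nonincreasing with $y\ge V/2$. Then, for large $t$,
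\begin{equation}\label{S}
-S_x\ge\kappa,\qquad S_{xx}\ge-Ct^{-2},\qquad |S|\ge\kappa|x-Vt|-C .
\end{equation}

\subsection{Truncation}
We cut off the homothetic solution by composing $S$ with $F$. Let $c(t)$ be a $C^1$ function with $|c|\le1$, and put $s=S+c$ and $\beta=c'+nc/t$. Define
\[
Z_c=F(s)+p+\frac qt+\chi(x)\Big[s-F(s)-\frac{x^3}6S_{xxx}(0,t)\Big],
\]
\[
U=-\partial_xZ_c,\qquad \Psi=\partial_cZ_c=\sigma(s)+\chi\,(1-\sigma(s)).
\]

\begin{lemma}\label{l:res}
For large $t$ and small $\delta$, the function $U$ satisfies the boundary conditions in \eqref{bc}. It differs from the square bracket in \eqref{asym} by $O(|c|+1/t)$. Moreover $\N[Z_c]=\beta\Psi+R$, where
\begin{equation}\label{R}
|R|+|R_x|\le Ct^{-2}\mathbf 1_{\{x\le Vt\}}+Ct^{-1}e^{-\kappa|x-Vt|}.
\end{equation}
For $\delta=0$ we also have $|R|\le Ct^{-1}\sech(s/2\nu)+Ct^{-2}$.
\end{lemma}

\begin{proof}
Near $x=0$,
\[
U=-S_x+\tfrac12x^2S_{xxx}(0,t)+P-M+(Q-b)/t .
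\]
Since $-S_x(0,t)=M+b/t$, the boundary conditions hold. Everywhere
\begin{gather*}
U=P-M+y\,\sigma(s)+O(1/t),\\
s=V(Vt+x_0-x)+c+O\big((1+|x-Vt|^2)/t\big).
\end{gather*}
The second claim follows from these formulas, \eqref{S} and the exponential tails of $\sigma$. The same tails make the choice of the extension of $y$ immaterial.

By the chain rule and \eqref{tw},
\begin{multline*}
\N[F(s)]=\sigma\,(\N[S]+\beta)+\frac nt\,(F-s\sigma)\\
-\delta\sigma''S_x^2\,(V+S_x)-3\delta\sigma'S_xS_{xx}.
\end{multline*}
Here $F-s\sigma$ decays exponentially as $s\to\pm\infty$, while $|V+S_x|\le C(1+|x-Vt|)/t$ and $S_{xx}=O(1/t)$. For $\xi>\xi_1$ we have $\N[S]=O(\xi)$, and $\sigma(s)$ is exponentially small in $x$ and $t$. By Lemma~\ref{l:tw}, all terms except $\sigma\beta$ obey \eqref{R}. For $\delta=0$ we have $|F-s\sigma|\le C\sech(s/2\nu)$.

Next add $\ell=p+q/t$. This adds $\N[\ell]-2F(s)_x\ell_x$ to the residual. Write
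\[
-F(s)_x=M+\frac{b-nx/2}t+\tilde r,\qquad |\tilde r|+|\tilde r_x|\le C\frac{(1+x)^2}{t^2}.
\]
The bound is Taylor's formula for $x\le Vt/2$ and is trivial for larger $x$. By \eqref{pq} the terms of order $1$ and $1/t$ cancel, and what remains is
\[
t^{-2}\big[(n-1)q+(2b-nx)q_x-q_x^2\big]+2\tilde r\ell_x .
\]
By Lemma~\ref{l:layer}, this expression and its $x$-derivative are $O(t^{-2}e^{-\gamma x/2})$.

Finally, on the support of $\chi$ the function $s-F(s)$ is exponentially small in $t$, and $S_{xxx}(0,t)=O(t^{-2})$. So the last term of $Z_c$ contributes $\beta\chi(1-\sigma)$ and a remainder which is $O(t^{-2})$, together with its $x$-derivative, and is supported in $[0,1]$.
\end{proof}

\section{The head shock}

We now prove Theorem~\ref{main}. Working with the antiderivative of the perturbation goes back to \cite{IO} for the maximum principle and to \cite{KM} for energy estimates.

\subsection{Burgers}\label{s:B}
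Let $\delta=0$, $\mu(0)>0$ and $c=0$. Put $B=(1-\chi)\sech(S/2\nu)$. The function $B_0(s)=\sech(s/2\nu)$ satisfies the identity
\[
(1-2\sigma)B_0'-\nu B_0''=\frac{B_0}{4\nu}.
\]
We also have $S_t-\nu S_{xx}=S_x^2-nS/t+\N[S]$ and $U=-\sigma(S)S_x+O(e^{-\gamma x})$. Therefore, uniformly in $x$,
\[
B_t+2UB_x-\nu B_{xx}=\frac{S_x^2}{4\nu}B_0(S)+O(1/t).
\]
For $W^\pm=Z_0\pm KB/t\pm\vartheta(t)$, Lemma~\ref{l:res} and \eqref{S} give
\[
\pm\N[W^\pm]\ge\frac{\kappa K-C}t\,B_0(S)+\vartheta'+\frac nt\vartheta-\frac{C_K}{t^2}.
\]
Choose $K\ge C/\kappa$, fix a large $T$, and let $\vartheta'+n\vartheta/t=C_Kt^{-2}$. Take $\vartheta(T)$ so large that $W^-\le W\le W^+$ at $t=T$.

Since $W_x^\pm(0,t)=-g$, the bounded differences $\pm(W^\pm-W)$ are supersolutions of linear parabolic equations with bounded coefficients and zero Neumann data. So they stay nonnegative. As $\vartheta=O(r(t))$, the function $w=W-Z_0$ is $O(r(t))$ uniformly in $x$. In particular $W(0,t)\sim th_0(0)=M^2t/(n+1)$. Further,
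\[
w_t+(u+U)w_x+\frac ntw-\nu w_{xx}=-R,\qquad w_x(0,t)=0,
\]
with bounded coefficients. The local parabolic gradient estimate \cite{LSU} gives
\[
\|w_x(t)\|_\infty\le C\sup_{[t-1,t]}\big(\|w\|_\infty+\|R\|_\infty\big)\le Cr(t).
\]
Since $w_x=U-u$, Lemma~\ref{l:res} proves part (1).

Now let $\mu(0)\le0$. The function $\phi_0$ in \eqref{phi} is bounded above and away from zero. For large $K$ put $\overline W=\nu\ln\phi_0+K\ge0$. Then $\N[\overline W]=n\overline W/t\ge0$ and $-\overline W_x(0,t)=g-\mu(0)\ge g$. By comparison $W\le\overline W$, which proves the last statement of the theorem.

\subsection{KdV-Burgers}
For $\delta\neq0$ there is no maximum principle. We use the Burgers weight $\rho$ near the boundary, and let $c$ absorb the excess mass. Put $w=W-Z_c$, where $c$ solves the ordinary differential equation
\begin{equation}\label{c}
c'+\frac ntc=\beta:=\int\rho\,(W-Z_c)\,dx .
\end{equation}
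Then
\begin{equation}\label{w}
w_t+\frac ntw+2Uw_x-w_x^2-\nu w_{xx}-\delta w_{xxx}=-R-\beta\Psi,
\end{equation}
and $v=w_x=U-u$ satisfies the homogeneous boundary conditions of Section~\ref{s:kdv}. For a small $\epsilon_0>0$ and a large $K$ define
\[
E_1=\int\rho w^2+\epsilon_0\|w_{xx}\|_{-\alpha}^2,\qquad E_2=\|w\|^2+\epsilon_0\|w_{xx}\|^2,\qquad E=Kt^2E_1+E_2 .
\]

\begin{proposition}\label{p:en}
There are $\eta,\epsilon_0,\delta_1>0$ with the following property. For each $0<\theta<\min(n,1/2)$ there are $K$ and $T$ such that
\begin{equation}\label{en}
E_1'+\kappa E_1\le Ct^{-4},\qquad E'+\frac{2\theta}tE\le Ct^{-2}
\end{equation}
as long as $|\delta|\le\delta_1$, $t\ge T$, $|c|\le1$ and $\|w\|_{W^{1,\infty}}\le\eta$.
\end{proposition}

\begin{proof}
Let $L=\|w\|^2_{H^1_{-\alpha}}$ and $D=\|w\|^2_{H^3_{-\alpha}}$. Note that $\beta^2+w(0)^2\le CL$ and $w_{xx}(0)^2\le CD$.

\emph{Near the boundary.} Multiply \eqref{w} by $2\rho w$ and use \eqref{rho}:
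\begin{multline*}
\frac d{dt}\int\rho w^2+\frac{2n}t\int\rho w^2+2\nu\int\rho w_x^2+2\beta^2\\
=2\int\rho w\,\big[2(P^0-U)w_x+w_x^2+\beta(1-\Psi)+\delta w_{xxx}-R\big].
\end{multline*}
Hardy's inequality $\|w-w(0)\|_{-\alpha}\le\alpha^{-1}\|w_x\|_{-\alpha}$ gives $\int\rho(w-\beta)^2\le C\int\rho w_x^2$. So the last two terms on the left are at least $\kappa L$.

For $x\le\epsilon t$, with $\epsilon$ small, we have
\[
|P^0-U|+|w_x|+|1-\Psi|\le C(\epsilon+|\delta|+\eta+1/t).
\]
On this set the first three terms on the right are absorbed by $\kappa L$. The set $x>\epsilon t$ contributes $O(e^{-2\alpha\epsilon t})$ to them. By \eqref{R}, $\int\rho R^2\le Ct^{-4}$. Hence
\begin{equation}\label{eA}
\frac d{dt}\int\rho w^2+\kappa L\le C\delta^2D+Ct^{-4}.
\end{equation}

\emph{On the whole half-line.} Multiply \eqref{w} by $2w$. Since $w_x(0)=0$,
\begin{multline*}
\frac d{dt}\|w\|^2+\frac{2n}t\|w\|^2+2\nu\|w_x\|^2-2\int U_xw^2\\
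=2gw(0)^2-2\delta w(0)w_{xx}(0)+2\int w\,(w_x^2-R-\beta\Psi).
\end{multline*}
The boundary terms are at most $CD$, and the cubic term is at most $2\eta\|w_x\|^2$. By \eqref{S} and Lemmas~\ref{l:tw} and~\ref{l:layer},
\[
-U_x=\sigma'S_x^2+\sigma S_{xx}+O(e^{-\gamma x})\ge\kappa\mathbf 1_{\{|x-Vt|\le1\}}-Ct^{-2}-Ce^{-\gamma x}.
\]
From $w(x)^2\le2w(0)^2+2x\|w_x\|^2$, used for large $x$, we get
\[
\int e^{-\gamma x}w^2\le\epsilon\|w_x\|^2+C_\epsilon L\qquad\text{for every }\epsilon>0.
\]
Put $J=\|w_x\|^2+\int_{|x-Vt|\le1}w^2$. Then $w^2\le C(1+|x-Vt|)J$, so the last term of \eqref{R} contributes at most $Ct^{-1}J^{1/2}\le\epsilon J+C_\epsilon t^{-2}$. Since $\|\Psi\|^2\le Ct$, the rest of $R$ and $\beta\Psi$ contribute at most
\[
C(t^{-2}+|\beta|)\,t^{1/2}\|w\|\le\frac{n-\theta}t\|w\|^2+C_\theta\,(t^{-2}+t^2\beta^2).
\]
For small $\eta$ and large $t$ we obtain
\begin{equation}\label{eB}
\frac d{dt}\|w\|^2+\frac{2\theta}t\|w\|^2+\nu\|w_x\|^2\le C_\theta\,(t^2D+t^{-2}).
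\end{equation}

\emph{Higher derivatives.} The function $v=w_x$ solves $v_t=\A_\delta v+f$ with
\[
|f|\le C(|v|+|v_x|)+|R_x|+|\beta\Psi_x|,\qquad \|\Psi_x\|\le C.
\]
Apply \eqref{H1} with the exponents $-\alpha$ and $0$, and absorb $v_x$ by interpolation:
\begin{align}
\frac d{dt}\|w_{xx}\|_{-\alpha}^2+\kappa\|w_x\|^2_{H^2_{-\alpha}}&\le CL+Ct^{-4},\label{eC}\\
\frac d{dt}\|w_{xx}\|^2+\kappa\|w_{xx}\|^2&\le C\|w_x\|^2+CL+Ct^{-2}.\label{eD}
\end{align}

Choose $\epsilon_0$ small and then $\delta_1$ small. Adding $\epsilon_0$ times \eqref{eC} to \eqref{eA}, and $\epsilon_0$ times \eqref{eD} to \eqref{eB}, gives
\[
E_1'+\kappa D\le Ct^{-4},\qquad E_2'+\frac{2\theta}tE_2\le C_\theta\,(t^2D+t^{-2}).
\]
Since $E_1\le CD$, both inequalities \eqref{en} follow for large $K$ and $T$.
\end{proof}

\begin{proof}[Proof of part (2)]
Fix one value of $\theta$. Choose $\eta_1>0$ so that $E\le2\eta_1$ implies $\|w\|_{W^{1,\infty}}\le\eta/2$.

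\emph{Persistence.} Suppose that $E\le\eta_1$ and $|c|\le1/2$ at some time $T'\ge T$. As long as the hypotheses of Proposition~\ref{p:en} hold, integration of \eqref{en} gives
\begin{gather*}
E(t)\le(T'/t)^{2\theta}\,(\eta_1+C/T'),\\
|\beta|\le CE_1^{1/2}\le C\big(e^{-\kappa(t-T')}/T'+t^{-2}\big).
\end{gather*}
By \eqref{c}, $|c|\le1/2+C/T'$. If $T'$ exceeds a threshold $T_*$, independent of $\delta$, these bounds strictly improve the hypotheses. They then hold for all $t\ge T'$, and by Lemma~\ref{l:ivbp} the solution is global.

Proposition~\ref{p:en} now applies for large $t$ with every admissible $\theta$, so $\|u-U\|_\infty\le CE^{1/2}=O(t^{-\theta})$. Also $(t^nc)'=t^n\beta=O(t^{n-2})$, so $c=O(t^{-\theta})$. Lemma~\ref{l:res} then gives \eqref{asym}. It remains to find $T'\geq T_*$.

\emph{Entry for $\delta=0$.} Start \eqref{c} from $c=0$ at a late time. By Section~\ref{s:B}, $\|W-Z_0\|_{W^{1,\infty}}\to0$. Moreover $\int\rho\Psi\ge1/2$ for $|c|\le1$ and large $t$. So \eqref{c} has the form $c'=-a(t)c+o(1)$ with $a\ge1/2$. Hence $|c|\le1$ and $c\to0$, and therefore $\|w\|_{W^{1,\infty}}\to0$.

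Thus \eqref{en} holds for all large $t$, and $E\to0$. Choose $T_1\ge T_*$ such that $E\le\eta_1/2$ and $|c|\le1/2$ on $[T_1,T_1+1]$. Denote this function $c$ by $c^0$.

\emph{Entry for small $\delta$.} By Lemma~\ref{l:ivbp}, $W$ tends to its Burgers counterpart in $L^2(T_1,T_1+1;H^2)$ as $\delta\to0$. By Lemmas~\ref{l:tw} and~\ref{l:layer}, the same is true of $Z_{c^0}$. On this time interval $E^{1/2}$ is equivalent to the $H^2$ norm of $w$. So for every sufficiently small $\delta$ there is $T'\in[T_1,T_1+1]$ at which $E\le\eta_1$ with $c=c^0(T')$. Starting \eqref{c} from this value completes the proof.
\end{proof}

\section*{Conclusion}

For zero or weak dispersion, the large-time wave can be predicted from the boundary signal alone. The eigenvalue equation $\mu(M_0)=0$, or \eqref{cf} for a harmonic signal, gives the Burgers layer and its mean value, and Lemma~\ref{l:layer} continues them to small $\delta$. The mean value fixes the homothetic profile and the velocity \eqref{V}. The first correction to the layer fixes the position \eqref{x0} of the front, with $b$ given by \eqref{b} in the Burgers case. The initial data affect only the vanishing remainder.

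No smallness of the signal is required, but the bound $\delta_0$ is not explicit. In particular, we do not claim that it covers the dispersive numerical examples of \cite{S1}. Strong dispersion, where the head shock may oscillate, is not treated here.

\end{document}
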